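\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}
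\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\PSH}{\mathrm{PSH}}

\title{Valuative multiplier ideals on log terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a regular scheme of characteristic zero, a valuative quasi-plurisubharmonic
function is approximated from above by its multiplier ideals, and the error at
the $k$-th step is at most $1/k$ times the log discrepancy. We prove an
approximation theorem with the same optimal order of error on every klt pair in
characteristic zero and on every strongly $F$-regular pair in positive
characteristic. No Jacobian correction is needed. As applications, we extend to
these varieties the uniform approximation theorem of Ein, Lazarsfeld and Smith
for valuation ideals, and we prove uniform statements on symbolic powers and on
global generation.
\end{abstract}

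\maketitle

\section{Introduction}

By a theorem of Demailly \cite{Dem}, a plurisubharmonic function $\varphi$ is a
limit of functions with analytic singularities, which are built from the
multiplier ideals of the multiples $k\varphi$. The algebraic counterpart of this
result is the subadditivity theorem \cite{DEL}, and valuative versions were
developed in \cite{BFJ}, \cite{JM} and \cite{Hu}. All of these require a
nonsingular ambient space. In this paper we allow log terminal singularities, as
well as positive characteristic, and we keep the rate of approximation.

We first fix some terms. Let $X$ be a normal variety over an algebraically
closed field, and let $\Delta$ be an effective $\Q$-divisor with $K_X+\Delta$
$\Q$-Cartier. We call $(X,\Delta)$ \emph{admissible} if it is klt of
characteristic zero, or strongly $F$-regular of positive characteristic. We
regard the log discrepancy $A=A_{X,\Delta}$ as a function on divisorial
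valuations. A nonzero ideal $\fa$ defines another such function by
$\log|\fa|(v)=-v(\fa)$. Following Hu \cite{Hu}, the functions $b\log|\fa|$ with
$b\ge0$ are called \emph{ideal functions}, and their limits in the norm
$\|\varphi\|=\sup|\varphi|/A$ are called \emph{quasi-plurisubharmonic} (qpsh).

The first main result of \cite{Hu}, Theorem 1.1 there, concerns a qpsh function
$\varphi$ on a regular excellent $\Q$-scheme. It states that $\varphi$ is the
limit in norm of a decreasing sequence of ideal functions. More precisely, the
multiplier ideals $\cJ(k\varphi)$ form a subadditive sequence, and
\begin{equation}\label{eq:Hu}
\varphi\le\tfrac1k\log|\cJ(k\varphi)|\le\varphi+\tfrac1kA .
\end{equation}
(The second main result of \cite{Hu} is the existence of valuations computing
the norm. The conjecture attached to it has since been settled, see \cite{Xu}
and \cite{BGMSYZ}, and we do not return to it.)

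Subadditivity and the left inequality in \eqref{eq:Hu} already fail on Du Val
singularities (see \cite{TW} and Example \ref{exa}). The usual substitute is
Takagi's subadditivity formula \cite{Tak06}, which contains the Jacobian ideal
$\Jac_X$ as a factor. It bounds the middle term of \eqref{eq:Hu} from below only
by $\varphi+\frac1k\log|\Jac_X|$. This correction can be absorbed at an isolated
singularity \cite{BdFF}, and it disappears for diagonally $F$-regular rings
\cite{CRS}. Recently Wu \cite{Wu} and Fang, Han and Xia \cite{FHX} proved the
envelope conjecture of Boucksom and Jonsson \cite{BJ}, which is a qualitative
regularization statement on unibranch projective varieties. We know of no
earlier result that gives approximation from above with error $O(1/k)$ on all
klt varieties.

Our main result gives such an approximation, after a bounded enlargement of the
multiplier ideals. For $c>0$, let $\cJ_c(\varphi)$ be the largest ideal $\fb$
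with $\log|\fb|\le\varphi+cA$.

\begin{thm}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $(X,\Delta)$ be an admissible pair. There is a constant $C$, depending only
on $(X,\Delta)$, such that for every qpsh function $\varphi$ the ideals
$\fb_k=\cJ_C(k\varphi)$ satisfy
\[
\varphi\le\tfrac1k\log|\fb_k|\le\varphi+\tfrac CkA
\qquad\text{and}\qquad \fb_{kl}\subseteq\fb_k^{\,l}
\]
for all $k,l\ge1$. In particular, a bounded homogeneous function is qpsh if and
only if it is the limit in norm of a decreasing sequence of ideal functions. One
can take the sequence $2^{-i}\log|\fb_{2^i}|$, and the ideals $\fb_{2^i}$ extend
to a subadditive sequence which approximates $\varphi$ in norm.
\end{thm}

The order $1/k$ is optimal, and $C$ cannot be bounded in terms of the dimension
(Remark \ref{rem:sharp} and Example \ref{exa}). The theorem falls short of a
verbatim extension of \cite[Theorem 1.1]{Hu} in two respects. We treat varieties
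and not general excellent schemes. Also, we prove
$\fb_{k+l}\subseteq\fb_k\fb_l$ only for comparable $k$ and $l$. For the sequence
that is subadditive at all indices, our bound on the error is $O((\log k)/k)$.

What replaces subadditivity in the proof is the following inequality. It says
that if the first $N$ multiplier ideal approximants all lie below $u$ at some
valuation, then a later one lies above $u$ by a proportional amount. On a smooth
variety it holds with $N=1$, by \eqref{eq:Hu}.

\begin{thm}[=Theorem \ref{thm:key}]\label{intro:key}
Let $(X,\Delta)$ be an admissible pair. There is an integer $N$ such that every
ideal function $u$ satisfies
\[
Nu\le\max_{1\le j\le N}\tfrac1j\log|\cJ(ju)|
+(N-1)\sup_{j\ge1}\tfrac1j\log|\cJ(ju)| .
\]
\end{thm}

We prove this in characteristic $p$, where $\cJ$ is a test ideal, and then lift
it to characteristic zero. A definite proportion of the module $R^{1/q}$ is free
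over $R$. This is the positivity of the $F$-signature \cite{AL}, \cite{BST}. We
show, in the manner of Poincar\'e's recurrence theorem, that multiplication by
$f^{1/q}$ returns to the free summand after a bounded number of steps. Theorem
\ref{intro:main} follows by absorbing the last term of the inequality into the
left side. The closest earlier work is that of Luo and Polstra \cite{LP}, who use
bounds on the $F$-signature to prove the uniform symbolic topology property for
the same classes of singularities.

Our first application is the following. For a real valuation $v$, put
$\fa_m(v)=\{f\mid v(f)\ge m\}$. We write $A_*(v)$ for the lower limit of $A$
along divisorial valuations tending to $v$. It is finite if $v$ is
quasi-monomial.

\begin{thm}[=Theorem \ref{thm:ELS}]\label{intro:ELS}
Let $(X,\Delta)$ be an admissible pair. There is an integer $C$ with the
following properties.
\begin{enumerate}
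\item If $v$ is a nontrivial real valuation centered on $X$ with
$A_*(v)<\infty$, then for all real $m_1,\dots,m_r>0$,
\[
\fa_{m_1+\dots+m_r}(v)\subseteq\prod_{i=1}^r\fa_{m_i-CA_*(v)}(v).
\]
\item If $X$ is affine and $I$ is any nonzero ideal, then for all integers
$m_1,\dots,m_r>0$,
\[
I^{(m_1+\dots+m_r)}\subseteq\prod_{i=1}^rI^{(m_i-C)} .
\]
\end{enumerate}
\end{thm}

For equal $m_i$, part (1) is the uniform approximation theorem. On smooth
varieties it is due to Ein, Lazarsfeld and Smith \cite{ELS}, and to Datta
\cite{Dat} in positive characteristic. On klt varieties Blum \cite{Blu} proved
it with the left side multiplied by $\Jac_X^{\,r-1}$. For prime ideals and
$m_i=C+1$, part (2) is the uniform symbolic topology property of \cite{LP}. For
large $m_i$ it says more, since the loss in each factor is additive.

It is suggested in \cite[Section 6]{Hu} that the theory of $D$-psh functions
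might extend to klt varieties. Our second application extends its global
generation theorem.

\begin{thm}[=Theorem \ref{thm:gg}]
Let $(X,\Delta)$ be a projective klt pair of characteristic zero. There are an
ample Cartier divisor $G$ and a constant $C$ such that the following holds for
every pseudo-effective Cartier divisor $D$. For each $\varphi\in\PSH_\sigma(D)$
there is an ideal $\fd$ with $\varphi\le\log|\fd|\le\varphi+CA$ such that
$\fd\otimes\cO_X(D+G)$ is globally generated. Moreover,
$v(|D+G|)\le\sigma_v(D)$ for every divisorial valuation $v$.
\end{thm}

\section{Functions on valuation spaces}

We work over an algebraically closed field $\Bbbk$. Throughout, $X$ is a normal
variety of dimension $n\ge1$ with function field $K$, and $\Delta$ is an
effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Ideals are
coherent, and we put $I^m=\cO_X$ for $m\le0$. In characteristic $p>0$, the
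letter $q$ denotes a power $p^e$ with $e\ge1$. Resolution of singularities is
used only in characteristic zero.

\subsection{Admissible pairs}

Suppose that $\operatorname{char}\Bbbk=p>0$. A $K$-linear map
$\lambda\colon K^{1/q}\to K$ is \emph{compatible} with $\Delta$ on an open set
$U$ if it sends $\cO_U(\lceil(q-1)\Delta\rceil)^{1/q}$ into $\cO_U$. We call $q$
its level. The compatible maps of level $q$ form a coherent sheaf. If $\lambda$
and $\lambda'$ are compatible of levels $q$ and $q'$, then
$\lambda\circ\lambda'^{\,1/q}$ is compatible of level $qq'$. The pair
$(X,\Delta)$ is \emph{strongly $F$-regular} if, for every affine open set
$\Spec R$ and every nonzero $f\in R$, some map $\lambda$ compatible on $\Spec R$
satisfies $\lambda(f^{1/q})=1$. Taking $f=1$ and composing, we then get
compatible maps of arbitrarily large level with $\lambda(1)=1$.

\begin{defn}
The pair $(X,\Delta)$ is \emph{admissible} if either
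$\operatorname{char}\Bbbk=0$ and it is klt, or $\operatorname{char}\Bbbk>0$ and
it is strongly $F$-regular.
\end{defn}

From now on $(X,\Delta)$ is admissible. We use two standard facts.
\begin{itemize}
\item[(F1)] An admissible pair is klt. If $X$ is affine and $f\ne0$ is a regular
function, then $(X,\Delta+c\dv f)$ is admissible for all small rational $c>0$.
See \cite{KM}, \cite{HW} and \cite{SS}.
\item[(F2)] Given a model of a klt pair of characteristic zero over a finitely
generated $\Z$-algebra, the geometric fibers over the closed points of a dense
open subset of the base are strongly $F$-regular \cite[Corollary 3.4]{Tak04}.
\end{itemize}

Let $\Div_X$ be the set of valuations $v=t\ord_E$, where $t>0$ and $E$ is a
prime divisor on a normal variety $Y$ with a proper birational morphism
$\pi\colon Y\to X$. The log discrepancy is
\[
A(v)=t\bigl(1+\ord_E(K_Y-\pi^*(K_X+\Delta))\bigr)>0 .
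\]
Inequalities between functions are always understood on $\Div_X$. An inequality
holds \emph{on $U$} if it holds at the valuations centered in $U$. The next
lemma is the well-known computation behind the first statement of (F1), see
\cite{HW}.

\begin{lem}\label{lem:disc}
Let $\lambda$ be compatible of level $q$ on $U$. For $v\in\Div_U$ and
$x\in K^{1/q}$ we have
\[
v(\lambda(x))\ge v(x)-(1-1/q)A(v).
\]
\end{lem}

\begin{proof}
We may assume that $U=X$, that $\lambda\ne0$ and $x\neq 0$, and that $v=\ord_E$
with $E\subset Y$ as above. By duality for the Frobenius morphism, $\lambda$ is
a rational section of $\omega^{1-q}$. Write its divisors on $X$ and $Y$ as
$(q-1)\Gamma_X$ and $(q-1)\Gamma_Y$. Then $K_Y+\Gamma_Y=\pi^*(K_X+\Gamma_X)$,
and compatibility gives $\Gamma_X\ge\Delta$. So the coefficient $\gamma$ of $E$
in $\Gamma_Y$ is at least $1-A(v)$.

Let $O$ be the local ring of $E$, with uniformizer $\varpi$. Then
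$\lambda(x)=\Phi(\varpi^{(q-1)\gamma/q}x)$ for a $K$-linear map $\Phi$ with
$\Phi(O^{1/q})\subseteq O$. By linearity,
$v(\Phi(x'))\ge\lfloor v(x')\rfloor\ge v(x')-(1-1/q)$ for all nonzero
$x'\in K^{1/q}$. Hence $v(\lambda(x))\ge v(x)+(1-1/q)(\gamma-1)$.
\end{proof}

\subsection{Ideal functions and qpsh functions}

A function $\varphi\colon\Div_X\to\R$ is \emph{bounded homogeneous} if
$\varphi(tv)=t\varphi(v)$ for $t>0$ and $\|\varphi\|=\sup|\varphi|/A$ is finite.
An \emph{ideal function} is a function $u=b\log|\fa|$, where $b\in\Q_{\ge0}$,
$\fa$ is a nonzero ideal and $\log|\fa|(v)=-v(\fa)$. Ideal functions are bounded
by (F1). They are stable under sums and nonnegative rational multiples. A
\emph{qpsh function} is a limit in norm of ideal functions. Allowing real
coefficients, as in \cite{Hu}, gives the same limits.

For an ideal function $u=b\log|\fa|$, let $\fa(u)$ be the sheaf whose sections
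over $U$ are the regular functions $f$ with $\log|f|\le u$ on $U$. It is
coherent, because it equals $\pi_*\cO_Y(-\lceil bF\rceil)$, where $\pi$ is the
normalized blow-up of $\fa$ and $\fa\cO_Y=\cO_Y(-F)$.

\begin{defn}
Let $\varphi$ be qpsh and let $c>0$. The \emph{relaxed multiplier ideal}
$\cJ_c(\varphi)$ is the largest ideal $\fb$ such that
$\log|\fb|\le\varphi+cA$.
\end{defn}

This ideal exists and is nonzero. Indeed, if $\|\varphi-b\log|\fa|\|\le c$, then
$\fa^{\lceil b\rceil}$ satisfies the condition. The condition is preserved by
sums of ideals, and $X$ is noetherian.

\section{Multiplier ideals}

The goal of this section is Theorem \ref{intro:key}.

\subsection{Multiplier ideals of ideal functions}

Let $u=b\log|\fa|$ be an ideal function. In characteristic zero we put
$\cJ(u)=\cJ((X,\Delta),\fa^b)$. Its sections over $U$ are the regular functions
$f$ with $\log|f|<u+A$ on $U$. In positive characteristic we define, on each
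affine open set,
\[
\cJ(u)=\sum_q\sum_\lambda\lambda\bigl(\fa(qu)^{1/q}\bigr),
\]
where $\lambda$ runs over the compatible maps of level $q$. This is a sum of
coherent ideals, hence coherent. It is the test ideal of the triple. We need
only the following familiar properties.

\begin{prop}\label{prop:J}
Let $u$ and $u'$ be ideal functions.
\begin{enumerate}
\item If $u\le u'$ on an open set $U$, then $\cJ(u)\subseteq\cJ(u')$ on $U$.
\item $\fa(u)\subseteq\cJ(u)$.
\item $\log|\cJ(u)|<u+A$.
\item If $\fc$ is a nonzero ideal and $m>n$ is an integer, then
\[
\cJ(m\log|\fc|+u)\subseteq\fc\cdot\cJ((m-1)\log|\fc|+u).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In characteristic zero, (1)--(3) are clear, and (4) is Skoda's theorem
\cite[Section 9.6]{Laz}. Suppose that the characteristic is positive. Then (1)
is clear, and (3) follows from Lemma \ref{lem:disc}. For (2), take a compatible
$\lambda_0$ with $\lambda_0(1)=1$. If $f\in\fa(u)$, then $f^q\in\fa(qu)$ and
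$f=\lambda_0(f)$.

For (4) we work in the local ring $R$ of a closed point, where $\fc$ has a
reduction $\fq$ generated by $n$ elements. Write $u=\frac1h\log|\fd|$ with $h$ a
positive integer, and put $\fa_{i,j}=\fa(i\log|\fc|+ju)$. The algebra
$\bigoplus\fa_{i,j}s^it^j\subseteq R[s,t]$ is integral over $R[\fq s,\fd t^h]$,
hence finite over it. So there is $i_0$ such that $\fa_{i,j}=\fq\,\fa_{i-1,j}$
for all $i>i_0$ and all $j$. For $q\ge i_0$ we get
\[
\fa_{mq,q}=\fq^{nq}\fa_{(m-n)q,q}
\subseteq\fq^{[q]}\fq^{(n-1)q}\fa_{(m-n)q,q}
\subseteq\fq^{[q]}\fa_{(m-1)q,q}.
\]
Now take $q$-th roots and apply compatible maps. This proves (4), because the
sum defining $\cJ$ can be restricted to large $q$. Indeed,
$\lambda\circ\lambda_0^{1/q}$ is a compatible extension of $\lambda$ of higher
level.
\end{proof}

By (1) and (4), for a nonzero ideal $I$ and $\theta\in\R$ we have
\begin{equation}\label{eq:BS}
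u\le\theta\log|I|\ \text{ on }U\quad\Longrightarrow\quad
\cJ(u)\subseteq I^{\lfloor\theta\rfloor-n}\ \text{ on }U.
\end{equation}

\subsection{Free summands}

We need a lower bound for the $F$-signature which does not depend on $p$. For
bounds of this kind see also \cite{LP}. We give a direct proof of the version
that we use.

\begin{defn}
Suppose that $X=\Spec R$. A nonzero element $d\in R$ is a \emph{denominator} if
$\Supp\Delta\subseteq V(d)$, and if there are generators
$z_1,\dots,z_n,y_1,\dots,y_s$ of the $\Bbbk$-algebra $R$ and polynomials
$F_i\in\Bbbk[Z_1,\dots,Z_n,Y]$ such that $F_i(z,y_i)=0$ and
$\frac{\partial F_i}{\partial Y}(z,y_i)$ divides $d$ in $R$.
\end{defn}

Denominators exist, since any system of generators of $R$ contains a separating
transcendence basis of $K$ over $\Bbbk$.

\begin{lem}\label{lem:free}
Suppose that $X=\Spec R$ has positive characteristic. Let $d$ be a denominator,
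and let $0<c\le1$ be a rational number such that $(X,\Delta+c\dv d)$ is
admissible. Then for infinitely many $q$ there are an integer
$a\ge(cq/4)^n/n!$, maps $\lambda_1,\dots,\lambda_a$ of level $q$ compatible with
$\Delta$, and elements $x_1,\dots,x_a\in R^{1/q}$ such that
$\lambda_i(x_j)=\delta_{ij}$.
\end{lem}

\begin{proof}
The field $K$ is finite and separable over $\Bbbk(z)$. So the Hasse derivatives
$\partial^\alpha$ with respect to $z$, for which
$\partial^\alpha z^\beta=\binom\beta\alpha z^{\beta-\alpha}$, extend to $K$. They
are $K^q$-linear when $|\alpha|<q$. Consider the ring homomorphism
\[
T\colon K\to K[[t_1,\dots,t_n]],\qquad
T(f)=\sum_\alpha d^{2|\alpha|}\,\partial^\alpha f\cdot t^\alpha .
\]
We have $T(z_i)=z_i+d^2t_i$. The element $T(y_i)$ is the unique root of
$F_i(z+d^2t,Y)$ with constant term $y_i$. Put
$d_i=\frac{\partial F_i}{\partial Y}(z,y_i)$. Then
\[
F_i(z+d^2t,\;y_i+dS)=d\,d_i\Bigl(S+\frac d{d_i}\,G_i(t,S)\Bigr),
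\qquad G_i\in(t_1,\dots,t_n,S^2)R[t,S].
\]
By Hensel's lemma the right side has a root $S\in(t)R[[t]]$. Therefore
$T(f)-f\in d\cdot(t)R[[t]]$ for the generators $f$ of $R$, and hence for all
$f\in R$.

Let $P$ be a prime divisor on $X$, with uniformizer $\varpi\in R$. By the above,
$T(R_P)\subseteq R_P[[t]]$. If $P\subseteq V(d)$, then $T(\varpi)/\varpi$ is a
unit of $R_P[[t]]$. It follows that $d^{2|\alpha|}\partial^\alpha$ preserves
$R(D)=H^0(X,\cO_X(D))$ for every integral divisor $D$ supported on $V(d)$.

For infinitely many $q$ there is a map $\lambda$ of level $q$ which is
compatible with $\Delta+c\dv d$ and satisfies $\lambda(1)=1$. Put
$D=\lceil(q-1)\Delta\rceil$ and $m=\lfloor c(q-1)/2\rfloor<q$. For
$|\alpha|\le m$ we have
\[
\partial^\alpha R(D)\subseteq R(D+2m\dv d)
\subseteq R\bigl(\lceil(q-1)(\Delta+c\dv d)\rceil\bigr).
\]
Hence $\lambda_\alpha(f^{1/q})=\lambda((\partial^\alpha f)^{1/q})$ defines a map
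compatible with $\Delta$. The element $\lambda_\alpha(z^{\beta/q})\in R$ equals
$1$ if $\alpha=\beta$, and it vanishes unless $\alpha\le\beta$ componentwise. So
these elements, for $|\alpha|,|\beta|\le m$, form a unitriangular matrix over
$R$. Its inverse gives $R$-linear combinations of the $z^{\beta/q}$ which are
dual to the $\lambda_\alpha$. Their number is
$\binom{m+n}n\ge(m+1)^n/n!$, and $m+1>c(q-1)/2\ge cq/4$.
\end{proof}

\subsection{A recurrence inequality}

For a matrix $M$ over a valued field, let $v(M)$ be the least valuation of its
entries.

\begin{lem}\label{lem:rec}
Let $F$ be a field with a discrete valuation $v$, and let $V$ be an $F$-vector
space of dimension $r$. Let $\iota\colon F^a\to V$ and $\lambda\colon V\to F^a$
be linear maps with $\lambda\iota=\mathrm{id}$, where $a\ge1$. Let $g$ be an
endomorphism of $V$ with $g^q=f\cdot\mathrm{id}$ for some $q\ge1$ and
$f\in F^*$. Put $M_j=\lambda g^j\iota$. If $N$ is an integer with $Na\ge2r$, then
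\[
\min_{1\le j\le N}\frac{v(M_j)}j+(N-1)\min_{j\ge1}\frac{v(M_j)}j
\le N\,\frac{v(f)}q .
\]
\end{lem}

\begin{proof}
Denote the two minima by $\nu$ and $\mu$, in this order. A priori $\nu$ may be
infinite. Since $M_q=f\cdot\mathrm{id}$ and $M_{j+q}=fM_j$, the minimum $\mu$ is
attained at some $j\le q$, and $\mu\le v(f)/q$. Replacing $g$ by $g/t$, with
$t\in F^*$, subtracts $Nv(t)$ from both sides of the inequality. So, after
passing to a finite ramified extension of $F$ and rescaling $v$, we may assume
that $v(F^*)=\Z$, that $\mu=0$, and that $\nu\in\Z_{\ge0}\cup\{\infty\}$. Put
$\gamma=v(f)/q\ge0$. We must show that $\nu\le N\gamma$.

Let $O$ be the valuation ring, with uniformizer $\varpi$, and write $\ell$ for
the length of an $O$-module. The module
\[
\Lambda=\sum_{0\le j<q}g^j\iota(O^a)\subseteq V
\]
is free of some rank $r'\le r$. It is stable under $g$ because $f\in O$. We have
$\lambda(\Lambda)=O^a$ because $\mu=0$. From $\det(g|_\Lambda)^q=f^{r'}$ we get
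$\ell(\Lambda/g\Lambda)=r'\gamma\le r\gamma$.

Fix an integer $e$ with $0\le e\le\nu$, and put
$\bar\Lambda=\Lambda/\varpi^e\Lambda$. The kernel and the cokernel of $g$ on
$\bar\Lambda$ have the same length, which is at most $r\gamma$. Let
$W_i\subseteq\bar\Lambda$ be the image of $\sum_{0\le j\le i}g^j\iota(O^a)$. The
map induced by $\lambda$ sends $W_i$ onto $(O/\varpi^e)^a$. For $1\le i\le N$ it
kills the submodule $gW_{i-1}$ of $W_i$, because $v(M_j)\ge e$ for $1\le j\le N$.
Therefore
\[
\ell(W_i)\ge ae+\ell(gW_{i-1})\ge ae+\ell(W_{i-1})-r\gamma .
\]
Summing over $1\le i\le N$, we obtain
\[
re\ge\ell(W_N)\ge Nae-Nr\gamma\ge2re-Nr\gamma .
\]
Thus $e\le N\gamma$. This holds for every integer $e$ with $0\le e\le\nu$, so
$\nu\le N\gamma$.
\end{proof}

We now fix the constants for the rest of the paper. Cover $X$ by finitely many
affine open sets, and choose a denominator $d$ on each of them. By (F1) there is
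a rational number $0<c\le1$ such that the pair with boundary $\Delta+c\dv d$ is
admissible on each of these sets. Put
\begin{equation}\label{eq:const}
N=\lceil2\cdot n!\,(4/c)^n\rceil,\qquad L=\lcm(1,\dots,N).
\end{equation}
For an ideal function $u$ and an integer $j\ge1$, write
\[
\rho_j(u)=\tfrac1j\log|\cJ(ju)| .
\]
This is an ideal function, and $\rho_j(u)\le u+A/j$ by Proposition
\ref{prop:J}(3).

\begin{thm}\label{thm:key}
Every ideal function $u$ satisfies
\[
Nu\le\max_{1\le j\le N}\rho_j(u)+(N-1)\sup_{j\ge1}\rho_j(u).
\]
\end{thm}

\begin{proof}
Write $u=b\log|\fa|$ and fix $v=\ord_E$. The inequality at $v$ is local, so we
may assume that $X=\Spec R$ is one of the chosen open sets. Pick $f\in\fa$ with
$v(f)=v(\fa)$. By Proposition \ref{prop:J}(1), it is enough to treat
$u=b\log|f|$.

\emph{Positive characteristic.} Take $q$, $a$, $\lambda_i$ and $x_i$ as in Lemma
\ref{lem:free}. The $K$-vector space $V=K^{1/q}$ has dimension $r=q^n$, and
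$Na\ge2r$ by \eqref{eq:const}. Let $\iota$ send the standard basis of $K^a$ to
the $x_i$, let $\lambda=(\lambda_1,\dots,\lambda_a)$, and let $g$ be
multiplication by $f^{\lceil bq\rceil/q}$. The entries of $M_j$ are the elements
$\lambda_i(f^{j\lceil bq\rceil/q}x_{i'})$. They lie in $\cJ(ju)$, because
$f^{j\lceil bq\rceil}R\subseteq\fa(qju)$. Hence
$v(M_j)/j\ge-\rho_j(u)(v)$, and Lemma \ref{lem:rec} gives
\[
-N\,\frac{\lceil bq\rceil}q\,v(f)
\le\max_{1\le j\le N}\rho_j(u)(v)+(N-1)\sup_{j\ge1}\rho_j(u)(v).
\]
Letting $q\to\infty$ proves the inequality.

\emph{Characteristic zero.} Fix an integer $j_0\ge N$. Let $\pi\colon Y\to X$ be
a log resolution of $(X,\Delta+\dv f)$ such that $E$ is a component of its
simple normal crossing divisor. Then
\begin{equation}\label{eq:mult}
\cJ(ju)=\pi_*\cO_Y\bigl(\lceil K_Y-\pi^*(K_X+\Delta+jb\dv f)\rceil\bigr).
\end{equation}
Spread out the following data over a finitely generated $\Z$-algebra: the pair,
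$f$, $\pi$, the denominator $d$ with its defining relations, and the ideals
$\cJ(ju)$ for $j\le j_0$. Mark with a prime the geometric fiber over a general
closed point. By generic flatness and generic base change, we may assume the
following.
\begin{itemize}
\item $X'$ is a normal variety and $d'$ is a denominator.
\item $\pi'$ is a log resolution with the same discrepancies and multiplicities
as $\pi$.
\item For $j\le j_0$, the reduction $\cJ(ju)'$ is given by \eqref{eq:mult} on
$Y'$, and its order along $E'$ is $\ord_E\cJ(ju)$.
\end{itemize}
By (F2) we may also assume that $(X',\Delta'+c\dv d')$ is strongly $F$-regular.
So the case already proved applies to $u'=b\log|f'|$ and $v'=\ord_{E'}$, with
the same $N$.

The strict inequality in Proposition \ref{prop:J}(3), applied to the prime
divisors on $Y'$, shows that $\cJ(ju')\subseteq\cJ(ju)'$ for $j\le j_0$. Thus
$\rho_j(u')(v')\le\rho_j(u)(v)$ for $j\le j_0$. For $j>j_0$ we have
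$\rho_j(u')(v')\le u(v)+A(v)/j_0$. Also $u\le\rho_j(u)$ whenever $jb$ is an
integer, by Proposition \ref{prop:J}(2). Altogether,
\[
Nu(v)\le\max_{1\le j\le N}\rho_j(u)(v)
+(N-1)\Bigl(\sup_{j\ge1}\rho_j(u)(v)+\frac{A(v)}{j_0}\Bigr).
\]
Letting $j_0\to\infty$ completes the proof.
\end{proof}

\section{Approximation}

\subsection{Ideal functions}

Fix an ideal function $u$. For any ideal function $\psi$, put
\[
\bar\psi=\frac1N\Bigl(\frac uL+(N-1)\psi\Bigr).
\]
Let $\cU(u)$ be the smallest set of ideal functions which contains $u/L$ and
which contains $\rho_j(\bar\psi)$, for every $j\ge1$, whenever it contains
$\psi$. Define
\[
\cK(u)=\sum_{\psi\in\cU(u)}\ \sum_{j=1}^N\cJ(j\bar\psi)^{L/j}.
\]
Since $X$ is noetherian, finitely many terms already give this sum. Hence
\begin{equation}\label{eq:K}
\tfrac1L\log|\cK(u)|
=\max\{\rho_j(\bar\psi)\mid\psi\in\cU(u),\ 1\le j\le N\}.
\end{equation}

\begin{thm}\label{thm:K}
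Let $u$ be an ideal function.
\begin{enumerate}
\item $u\le\log|\cK(u)|\le u+NLA$.
\item Let $I$ be a nonzero ideal and $\theta\in\R$. If $u\le\theta\log|I|$ on an
open set $U$, then $\log|\cK(u)|\le(\theta-(n+1)NL)\log|I|$ on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
(1). If $\psi\le u/L+NA$, then $\bar\psi\le u/L+(N-1)A$, and so
$\rho_j(\bar\psi)\le u/L+NA$ for all $j$. Thus every member of $\cU(u)$ is at
most $u/L+NA$. By \eqref{eq:K} this gives the upper bound.

For the lower bound, let $\Psi$ be the pointwise supremum of $\cU(u)$. It is
real-valued, since $u/L\le\Psi\le0$. For $\psi\in\cU(u)$, we apply Theorem
\ref{thm:key} to $\bar\psi$ and get
\[
\frac uL+(N-1)\psi=N\bar\psi\le\frac1L\log|\cK(u)|+(N-1)\Psi .
\]
Take the supremum over $\psi$ and cancel $(N-1)\Psi$. This leaves
$u\le\log|\cK(u)|$.

(2). We work on $U$, and we recall that $\log|I|\le0$. Put
$\eta=\theta/L-(n+1)N$. Then $u/L\le\eta\log|I|$. If $\psi\le\eta\log|I|$, then
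$\bar\psi\le(\eta+n+1)\log|I|$, and \eqref{eq:BS} gives
\[
\rho_j(\bar\psi)\le\Bigl(\eta+n+1-\frac{n+1}j\Bigr)\log|I|\le\eta\log|I| .
\]
So every member of $\cU(u)$ is at most $\eta\log|I|$, and we conclude by
\eqref{eq:K}.
\end{proof}

Skoda's theorem turns these inequalities of functions into containments of
ideals. Put $C_1=nNL+1$.

\begin{prop}\label{prop:factor}
Let $u$ and $u'$ be ideal functions, let $l\ge1$ be an integer, and put
$\fc=\cK(u/n)$. Then
\[
\cJ(lu+u')\subseteq(\fc^n)^{l-1}\cdot\cJ(n\log|\fc|+u')
\subseteq\cJ_{C_1}(u)^{l-1}\cdot\cJ_{C_1}(u+u').
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:K}(1) we have $u\le n\log|\fc|\le u+nNLA$. The left
inequality gives $\cJ(lu+u')\subseteq\cJ(nl\log|\fc|+u')$. Applying Proposition
\ref{prop:J}(4) exactly $n(l-1)$ times gives the first containment. The right
inequality gives $\fc^n\subseteq\cJ_{C_1}(u)$. Together with Proposition
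\ref{prop:J}(3), it also gives $\cJ(n\log|\fc|+u')\subseteq\cJ_{C_1}(u+u')$.
\end{proof}

\subsection{General qpsh functions}

\begin{thm}\label{thm:main}
Put $C=3C_1$. Let $\varphi$ be a qpsh function, and put $\fb_k=\cJ_C(k\varphi)$
for integers $k\ge1$.
\begin{enumerate}
\item $\varphi\le\frac1k\log|\fb_k|\le\varphi+\frac CkA$.
\item $\fb_{kl}\subseteq\fb_k^{\,l}$ for all $k,l\ge1$, and
$\fb_{k+l}\subseteq\fb_k\fb_l$ whenever $k\le l\le2k$.
\item There are ideals $\fc_k$, $k\ge1$, with $\fc_{2^i}=\fb_{2^i}$ for all $i$,
such that $\fc_{k+l}\subseteq\fc_k\fc_l$ for all $k,l$ and
\[
\varphi\le\tfrac1k\log|\fc_k|\le\varphi+\frac{C(1+\log_2k)}kA .
\]
\end{enumerate}
Consequently, a bounded homogeneous function is qpsh if and only if it is the
limit in norm of a decreasing sequence of ideal functions.
\end{thm}

\begin{proof}
(1). The upper bound is the definition of $\fb_k$. Let $u$ be an ideal function
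with $\|u-k\varphi\|\le1$. By Theorem \ref{thm:K}(1),
$\log|\cK(u)|\le k\varphi+(NL+1)A$. So $\cK(u)\subseteq\fb_k$, and therefore
$u\le\log|\fb_k|$. Letting $u$ tend to $k\varphi$ gives the lower bound.

(2). For the first statement we may assume that $l\ge2$. Put
$u=\frac1l\log|\fb_{kl}|$, so that $u\le k\varphi+\frac C2A$. Since
$C_1+\frac C2\le C$, Propositions \ref{prop:J}(2) and \ref{prop:factor} give
\[
\fb_{kl}\subseteq\cJ(lu)\subseteq\cJ_{C_1}(u)^l\subseteq\fb_k^{\,l}.
\]
Now let $k\le l\le2k$. Put $u=\frac k{k+l}\log|\fb_{k+l}|$ and
$u'=\frac{l-k}{k+l}\log|\fb_{k+l}|$. Then $u\le k\varphi+\frac C2A$ and
$u+u'\le l\varphi+\frac{2C}3A$. Since $C_1+\frac{2C}3=C$, we get
\[
\fb_{k+l}\subseteq\cJ(2u+u')\subseteq\cJ_{C_1}(u)\,\cJ_{C_1}(u+u')
\subseteq\fb_k\fb_l .
\]

(3). Write $k$ as a sum of distinct powers of $2$, and let $\fc_k$ be the
product of the corresponding ideals $\fb_{2^i}$. There are at most $1+\log_2k$
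factors, so the estimate follows from (1). When $k$ and $l$ are added in base
$2$, each carry replaces a factor $\fb_{2^i}^2$ of $\fc_k\fc_l$ by
$\fb_{2^{i+1}}$, which is contained in it by (2). Hence
$\fc_{k+l}\subseteq\fc_k\fc_l$.

Finally, by (1) and (2), the functions $2^{-i}\log|\fb_{2^i}|$ decrease to
$\varphi$ in norm. The converse implication holds by the definition of qpsh
functions.
\end{proof}

\begin{rem}\label{rem:sharp}
The order $1/k$ cannot be improved on any pair. Let $P\subset X$ be a prime
divisor with ideal $I_P$, and put $\varphi=\frac13\log|I_P|$. Every nonzero
ideal $\fb$ has integral order along $P$, and $A(\ord_P)\le1$. Hence
$\|\varphi-\frac1k\log|\fb|\|\ge\frac1{3k}$ whenever $3$ does not divide $k$.
\end{rem}

The next example shows that the multiplier ideals have to be enlarged, and that
the amount depends on the singularities.

\begin{exa}\label{exa}
Let $r\ge2$, let $X=\Spec\mathbb{C}[s^r,st,t^r]$ and $\Delta=0$, and let $\fm$
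be the ideal of the origin. Put $\varphi=\frac1r\log|s^r|$. The prime divisor
$P=V(s^r,st)$ has $\varphi(\ord_P)=-1$ and $A(\ord_P)=1$. So
$\cJ(\varphi)\subseteq\fm$ by Proposition \ref{prop:J}(3). On the other hand
$s^r\in\cJ(r\varphi)\setminus\fm^2$. Thus
$\cJ(r\varphi)\not\subseteq\cJ(\varphi)^r$.

Let $v$ be the monomial valuation with $v(s)=1$ and $v(t)=r$. Then
$\varphi(v)=-1$ and $v(\fm)=r$. So the inequality
$\varphi\le\log|\cJ(\varphi)|$ fails at $v$. Moreover, suppose that an ideal
$\fb$ satisfies $(r-1)\varphi\le\log|\fb|\le(r-1)\varphi+CA$. Evaluating at $v$
shows that $\fb\not\subseteq\fm$. Evaluating at $\ord_P$ then shows that
$C\ge r-1$.
\end{exa}

\section{Applications}

\subsection{Valuation ideals and symbolic powers}

Let $v$ be a nontrivial real valuation of $K$ centered on $X$. For $m\in\R$, let
$\fa_m(v)$ be the largest ideal $\fa$ with $v(\fa)\ge m$. Put
$A_*(v)=\liminf A(w)$, where $w\in\Div_X$ tends to $v$ in the topology of
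pointwise convergence on ideals, and $w=v$ is allowed. Then $A_*(v)\le A(v)$ for
divisorial $v$. If $v$ is quasi-monomial, then approximating its weights by
rational numbers shows that $A_*(v)<\infty$. Passing to the limit in the
definition of $\cJ_c$, we get
\begin{equation}\label{eq:real}
v\bigl(\cJ_c(b\log|\fa|)\bigr)\ge b\,v(\fa)-cA_*(v).
\end{equation}

If $X=\Spec R$, $I\subseteq R$ is a nonzero ideal and
$S\subseteq R\setminus\{0\}$ is a multiplicative set, put
$I^{(m)}=I^mR_S\cap R$ for $m\in\Z$. The usual symbolic powers arise when $S$ is
the complement of the union of the minimal primes of $I$, or of its associated
primes.

\begin{thm}\label{thm:ELS}
Put $C=2n(n+1)NL+2n$.
\begin{enumerate}
\item If $A_*(v)<\infty$, then
$\fa_{m_1+\dots+m_r}(v)\subseteq\prod_i\fa_{m_i-CA_*(v)}(v)$ for all real
$m_1,\dots,m_r>0$.
\item For all $I$ and $S$ as above,
$I^{(m_1+\dots+m_r)}\subseteq\prod_iI^{(m_i-C)}$ for all integers
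$m_1,\dots,m_r>0$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), put $\fa_m=\fa_m(v)$ and $e=\frac C2A_*(v)$. In case (2), put
$\fa_m=I^{(m)}$ and $e=\frac C2$, and let all indices be integers. We claim that
\begin{equation}\label{eq:two}
\fa_{s+t}\subseteq\fa_{s-e}\,\fa_{t-e}\qquad\text{for all }s,t>0 .
\end{equation}
We may assume that $s\le t$. Put $u=\frac s{s+t}\log|\fa_{s+t}|$ and
$u'=\frac{t-s}{s+t}\log|\fa_{s+t}|$. With $\fc=\cK(u/n)$, Proposition
\ref{prop:factor} gives
\[
\fa_{s+t}\subseteq\cJ(2u+u')\subseteq\fc^n\cdot\cJ(n\log|\fc|+u')
\subseteq\cJ_{C_1}(u)\,\cJ_{C_1}(u+u').
\]
In case (1), the claim now follows from \eqref{eq:real}, since $C_1\le C/2$.

In case (2), there is $h\in S$ such that $\fa_{s+t}=I^{s+t}$ on $U=\Spec R_h$. On
$U$ we then have $u=s\log|I|$ and $u'=(t-s)\log|I|$. Since $e-n=n(n+1)NL$,
Theorem \ref{thm:K}(2) gives $n\log|\fc|\le(s-e+n)\log|I|$ on $U$. By
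\eqref{eq:BS}, on $U$ we have
\[
\fc^n\subseteq\cJ(n\log|\fc|)\subseteq I^{s-e},\qquad
\cJ(n\log|\fc|+u')\subseteq I^{t-e}.
\]
So $\fc^n\subseteq I^{(s-e)}$ and $\cJ(n\log|\fc|+u')\subseteq I^{(t-e)}$ on
$X$. This proves the claim.

It follows that $\fa_{m+m'}\subseteq\fa_{m-2e}\,\fa_{m'}$ for all $m,m'>0$.
Indeed, for $m>e$ this is \eqref{eq:two} with $s=m-e$ and $t=m'+e$. For $m\le e$
it is trivial, since $\fa_{m-2e}=\cO_X$. The theorem follows by induction on
$r$.
\end{proof}

\subsection{$D$-psh functions}

In this subsection $X$ is projective of characteristic zero, and $H$ is a very
ample Cartier divisor. We use the definitions of \cite[Section 6]{Hu}. For a
$\Q$-Cartier $\Q$-divisor $D$, the set $\PSH(D)$ is the closure in norm of the
set of functions $\frac1k\log|\fa|$ such that $\fa^m\otimes\cO_X(kmD)$ is
globally generated for sufficiently divisible $m$. The set $\PSH_\sigma(D)$ is
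the intersection of the sets $\PSH(D+\varepsilon H)$ over rational
$\varepsilon>0$. We write $v(|D|)$ for the value of $v$ on the base ideal of
$|D|$. We put $v(\|D\|)=\inf_m\frac1mv(|mD|)$ and
$\sigma_v(D)=\sup_{\varepsilon>0}v(\|D+\varepsilon H\|)$, as in \cite{Nak}.

\begin{thm}\label{thm:gg}
There is an ample Cartier divisor $G$ such that the following statements hold
for every pseudo-effective Cartier divisor $D$.
\begin{enumerate}
\item For each $\varphi\in\PSH_\sigma(D)$ there is an ideal $\fd$ such that
$\varphi\le\log|\fd|\le\varphi+(NL+1)A$ and $\fd\otimes\cO_X(D+G)$ is globally
generated.
\item $v(|D+G|)\le\sigma_v(D)$ for every $v\in\Div_X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B$ be a $\Q$-Cartier $\Q$-divisor. Call an ideal function $b\log|\fa|$
\emph{$B$-nef} if $\pi^*B-bF$ is nef, where $\pi\colon Y\to X$ is a log
resolution with $\fa\cO_Y=\cO_Y(-F)$. This notion is compatible with sums and
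with positive rational multiples, and it persists when a nef divisor is added to
$B$. If $\fa\otimes\cO_X(M)$ is globally generated, then $\log|\fa|$ is $M$-nef.

A sufficiently large multiple $G_0$ of $H$ has the following two properties.
\begin{itemize}
\item[(a)] If $u$ is $B$-nef and $M$ is a Cartier divisor with $M-B-G_0$ nef,
then $\cJ(u)\otimes\cO_X(M)$ is globally generated.
\item[(b)] For every $B$ there is a Cartier divisor $M$ such that $M-B-G_0$ and
$B+2G_0-M$ are nef.
\end{itemize}
Property (a) follows from Nadel vanishing and Castelnuovo--Mumford regularity
\cite{Laz}, as soon as $G_0-K_X-\Delta-nH$ is ample. For (b), consider the set
of classes $\xi\in N^1(X)_\R$ such that $\xi$ and $H-\xi$ are nef. It has
nonempty interior, so every sufficiently large multiple of it meets each
translate of the lattice of Cartier classes.

Let $D'$ be Cartier and let $u$ be $D'$-nef. We claim that
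\[
\cK(u)\otimes\cO_X(D'+(2NL+1)G_0)
\]
is globally generated. Put $B=D'/L+2NG_0$. The function $u/L$ is $B$-nef. Suppose
that $\psi$ is $B$-nef. Then $\bar\psi$ is $(B-2G_0)$-nef. For each $j\ge1$,
apply (b) and (a) to $j(B-2G_0)$. We get a Cartier divisor $M$ such that
$\cJ(j\bar\psi)\otimes\cO_X(M)$ is globally generated and $jB-M$ is nef. In
particular $\rho_j(\bar\psi)$ is $B$-nef. So every $\psi\in\cU(u)$ is $B$-nef.

For such $\psi$ and for $j\le N$, the sheaf
$\cJ(j\bar\psi)^{L/j}\otimes\cO_X(\frac LjM)$ is globally generated. The Cartier
divisor $LB+G_0-\frac LjM$ is the sum of $G_0$ and a nef divisor. It is
therefore base point free, by (a) applied to the zero function. Hence each term
in the definition of $\cK(u)$ becomes globally generated after twisting by
$LB+G_0=D'+(2NL+1)G_0$. This proves the claim.

Put $G=H+(2NL+1)G_0$ and $D'=D+H$. For (1), choose $D'$-nef ideal functions
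$u_i$ converging to $\varphi$ in norm, with $\|u_i-\varphi\|\le1$. By the claim
and Theorem \ref{thm:K}(1), the ideal $\fd=\sum_i\cK(u_i)$ has the required
properties.

For (2), note that $D'$ is big. Let $\fa$ be the base ideal of a nonempty linear
system $|mD'|$. The function $u=\frac1m\log|\fa|$ is $D'$-nef. By the claim and
Theorem \ref{thm:K}(1),
\[
v(|D+G|)\le v(\cK(u))\le\tfrac1m\,v(|mD'|).
\]
Taking the infimum over $m$ gives $v(|D+G|)\le v(\|D+H\|)\le\sigma_v(D)$.
\end{proof}

\end{document}
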